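\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled,noline]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FWER}{\mathrm{FWER}}
\newcommand{\FDRdir}{\mathrm{FDR}_{\mathrm{dir}}}
\newcommand{\Phib}{\bar\Phi}

\title{Cluster-Based Multiple Comparisons Control the False Discovery Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Scott--Knott procedure and Tukey's gap procedure sort estimated means into groups. Both test hypotheses that were chosen by looking at the data, and neither corrects for that choice. For Gaussian data with known variance and exact critical values, we prove that they nevertheless control the false discovery rate (FDR), for any number of means and every configuration. Scott--Knott splitting at a constant level $\alpha$ has FDR at most $\alpha/(1-\alpha)$. With levels that depend on the group size, it controls the familywise error rate in the strong sense, also when the variance is independently estimated. Both results hold in any dimension, and so cover bisecting $k$-means with exact splits. The gap procedure, run at the unadjusted least significant difference, controls the \emph{directional} FDR of the comparisons between adjacent groups at level $\alpha$ whenever $\alpha\le 0.05$.
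\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X_1,\dots,X_n\in\bR^d$ be independent noisy estimates of unknown means $\mu_1,\dots,\mu_n$, and write $[n]\equiv\{1,\dots,n\}$. When $d=1$, these may be the treatment averages in a balanced experiment. Pairwise tests tend to sort the treatments into overlapping groups, whereas practitioners often want a partition. \citet{tukey1949} obtained one by cutting the ordered sample at every gap that exceeds the least significant difference. \citet{scott1974}, building on \citet{edwards1965}, proposed to find the best division into two groups, test it, and repeat within each group until no test is significant. Their method is widely used in agricultural research, and its multivariate form is bisecting $k$-means with a significance test as the stopping rule.

Either procedure reports $R+1$ groups by making $R$ \emph{splits}. If $R_0$ of the splits are false, the familywise error rate and the false discovery rate \citep{bh1995} are
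\begin{equation}\label{eq:rates}
\FWER\equiv P(R_0\ge 1)\qquad\text{and}\qquad \FDR\equiv\E\left[\frac{R_0}{R\vee 1}\right].
\end{equation}
We use two notions of a false split.
\begin{enumerate}
\item[(i)] In Section~\ref{sec:sk}, a split is false if it divides a \emph{homogeneous} set, i.e.\ a set of indices whose means are all equal.
\item[(ii)] In Section~\ref{sec:gap}, where $d=1$, a split declares that one group has a larger average mean than another, and it is false if this declaration is untrue. We then write $\FDRdir$ for the FDR. This criterion remains meaningful when no two means are equal.
\end{enumerate}

Do these procedures control either rate in \eqref{eq:rates}? When all the means are equal, the Scott--Knott procedure errs only if its first test rejects. For other configurations, as far as we know, the question has been studied only by simulation, and the type I error rates found there can be well above the nominal level \citep{willavize1980}. The obstacle is selection. Every set tested after the first step was chosen from the data, so its observations are no longer a Gaussian sample even when it is homogeneous.

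Existing guarantees avoid this obstacle. \citet{calinski1985} use simultaneous tests with one critical value for all sets, which is very conservative for small sets. The hierarchical procedures of \citet{meinshausen2008} and \citet{yekutieli2008} concern a tree that is fixed in advance. \citet{kimes2017} and \citet{grabski2023} apply Meinshausen's rule to trees built from the data being tested, a case that its derivation does not cover. \citet{gao2024} and \citet{chen2023} show that naive two-sample tests can fail badly after clustering, and they compute a selective $p$-value for one pair of clusters.

We show that neither of the two classical procedures needs a selective correction. For recursive splitting (Section~\ref{sec:sk}), the event that selects a homogeneous set is convex and permutation invariant in the residuals of that set. A Gaussian correlation inequality then shows that selection can only make the ordinary test more conservative. This gives strong control of both the FWER and the FDR. For the gap procedure (Section~\ref{sec:gap}), a monotone likelihood ratio argument gives strong control of the $\FDRdir$.

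The two FDR bounds need no multiplicity adjustment either. We compare each false split with the outcome in which that split is not made, and use the fact that $R$ splits leave exactly $R+1$ groups. The view that a constant local level should produce FDR control has precedents for the Newman--Keuls test \citep{shaffer2007} and for change-point estimation \citep{li2016}. The comparison itself is a leave-one-out argument in the spirit of \citet{barber2020}.

\subsection{Notation and assumptions}

For a nonempty $A\subseteq[n]$, $\bar X_A$ and $\bar\mu_A$ denote the averages of $X_i$ and $\mu_i$ over $i\in A$. A \emph{split} of a set $V$ is an unordered partition $\{A,B\}$ of $V$ into two nonempty parts. We write $\Phib$ for the standard normal survival function, and $\vee$ and $\wedge$ for maximum and minimum. Two assumptions are made throughout.

\begin{assumption}\label{as:normal}
$X_1,\dots,X_n$ are independent, and $X_i\sim N_d(\mu_i,\sigma^2I_d)$ for some $\sigma>0$.
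\end{assumption}

\begin{assumption}\label{as:var}
An estimate $\hat\sigma>0$ is independent of $X_1,\dots,X_n$, and the distribution of $S\equiv\hat\sigma/\sigma$ is known.
\end{assumption}

Assumption~\ref{as:var} covers a known variance ($S=1$) and the error mean square of a balanced design ($\nu S^2\sim\chi^2_\nu$). A common covariance matrix that is known up to scale reduces to Assumption~\ref{as:normal} by a linear transformation. No assumption is placed on the means.

\section{Error control with the splitting procedure of \citet{scott1974}}\label{sec:sk}

Fix any norm $\|\cdot\|$ on $\bR^d$, and for $|V|\ge2$ define
\begin{equation}\label{eq:Q}
Q(A,B)\equiv\frac{|A||B|}{|A|+|B|}\,\|\bar X_A-\bar X_B\|^2,\qquad
Q^*(V)\equiv\max_{\text{splits }\{A,B\}\text{ of }V}Q(A,B).
\end{equation}
For the Euclidean norm, $Q$ is the between-group sum of squares and the best split is the $2$-means solution. When $d=1$ it is found by scanning the ordered sample. For the maximum norm it is found by scanning each coordinate in turn. The best split is almost surely unique, because two different splits of $V$ give non-proportional contrasts.

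Let $G_m$ be the distribution function of $Q^*(V)/\sigma^2$ for a \emph{fixed} homogeneous set $V$ of size $m$. It is continuous, has no unknown parameters, and can be simulated. Given levels $\alpha_2,\dots,\alpha_n\in(0,1)$, choose critical values $t_m$ such that
\begin{equation}\label{eq:crit}
\E\big[G_m(S^2t_m)\big]=1-\alpha_m .
\end{equation}
These are the critical values that one would use if $V$ had been specified before seeing the data. Algorithm~\ref{alg:sk} applies them to the selected sets.

\begin{algorithm}[h]
\caption{The Scott--Knott procedure at levels $\alpha_2,\dots,\alpha_n$}\label{alg:sk}
\KwData{$X_1,\dots,X_n$ and $\hat\sigma$}
\KwIn{the critical values $t_2,\dots,t_n$ from \eqref{eq:crit}}
Start with the single active set $[n]$\;
\While{there is an active set $V$}{
\eIf{$|V|\ge2$ and $Q^*(V)>\hat\sigma^2t_{|V|}$}{
replace $V$ by the two parts of its best split, and make both active\;}{
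declare $V$ to be a final group, no longer active\;}}
\KwOut{the final groups and the $R$ splits that produced them}
\end{algorithm}

\citet{scott1974} use the same level at every step. Such a procedure cannot control the FWER: if the means form $n/2$ widely separated pairs, it falsely splits some pair with probability close to $1-(1-\alpha)^{n/2}$. Our first result shows that it does control the FDR.

\begin{theorem}[FDR control of the Scott--Knott procedure]\label{thm:fdr}
Suppose Assumptions~\ref{as:normal} and~\ref{as:var} hold. If $\sigma$ is known and $\alpha_m=\alpha$ for all $m$, then for all $\mu_1,\dots,\mu_n$, Algorithm~\ref{alg:sk} satisfies
\begin{equation}\label{eq:fdr}
\FDR\le\frac{\alpha}{1-\alpha}\,\E\left[\frac{L}{R+1}\right]\le\frac{\alpha}{1-\alpha},
\end{equation}
where $L$ is the number of final groups that are homogeneous and have at least two members. For general $S$ and general levels, put $a(s)\equiv\max_{2\le m\le n}\{1-G_m(s^2t_m)\}$. Then
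\begin{equation}\label{eq:fdrS}
\FDR\le\E\left[1\wedge\frac{a(S)}{1-a(S)}\right].
\end{equation}
\end{theorem}

Thus, with known variance, $\alpha=q/(1+q)$ gives FDR control at level $q$. The bound \eqref{eq:fdr} is sharp up to the factor $1-\alpha$, since the FDR equals $\alpha$ when all the means are equal. The right-hand side of \eqref{eq:fdrS} involves no unknown parameter, so it can be used to calibrate the levels when the variance is estimated.

Familywise control is obtained by letting the level depend on the size of the set. The appropriate levels are those familiar from multiple range tests \citep{einot1975}.

\begin{theorem}[FWER control of the Scott--Knott procedure]\label{thm:fwer}
Suppose Assumptions~\ref{as:normal} and~\ref{as:var} hold, and let $\alpha_m=1-(1-q)^{m/n}$ for some $q\in(0,1)$. Then Algorithm~\ref{alg:sk} has $\FWER\le q$ for all $\mu_1,\dots,\mu_n$, with equality when all the means are equal.
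\end{theorem}

The gain over a single critical value can be large. Take $d=1$ and $\sigma$ known. The critical value $t_n$ for the whole sample grows linearly in $n$. On the other hand, $Q^*(V)$ is at most the total sum of squares within $V$, and $\alpha_m\ge qm/n$. Hence $t_m$ is at most of order $m+\log\{n/(qm)\}$.

Theorems~\ref{thm:fdr} and~\ref{thm:fwer} are proved in Appendices~\ref{app:fdr} and~\ref{app:fwer}. Both rest on the following property of the selection step.

\subsection{Why no selective correction is needed}\label{sec:select}

Fix a family $\cV$ of disjoint homogeneous sets, each with at least two members. Decompose the data as $(e,Y)$. Here $e$ collects the residuals $e_i\equiv X_i-\bar X_V$ for $i\in V\in\cV$, and $Y$ collects the averages $\bar X_V$ for $V\in\cV$ together with all observations outside these sets. The residuals lie in the linear space
\[
\cE\equiv\Big\{e:\ \sum_{i\in V}e_i=0\text{ for every }V\in\cV\Big\}.
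\]
Call a subset of $\cE$ \emph{invariant} if it is preserved by every permutation of the residuals within each $V\in\cV$.

\begin{theorem}[Validity after invariant convex selection]\label{thm:select}
Suppose Assumption~\ref{as:normal} holds. Let $H=\{e\in C(Y)\}$ be an event such that $C(y)\subseteq\cE$ is closed, convex and invariant for every $y$. Then for all positive constants $(\tau_V)_{V\in\cV}$,
\begin{equation}\label{eq:select}
P\Big(H,\ Q^*(V)\le\sigma^2\tau_V\text{ for all }V\in\cV\ \Big|\ Y\Big)
\ \ge\ P(H\mid Y)\prod_{V\in\cV}G_{|V|}(\tau_V).
\end{equation}
\end{theorem}

In particular, the ordinary $p$-value $1-G_{|V|}(Q^*(V)/\sigma^2)$ stays valid conditionally on $H$. The proof is in Appendix~\ref{app:select}. The set $C(y)$ is usually not symmetric about the origin, so the inequality of \citet{royen2014} does not apply. Invariance does force its Gaussian barycenter to be the origin, which allows us to use the extension of that inequality by \citet{nakamura2025}. For $d=1$ we also give a direct proof.

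\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:select} also applies to non-hierarchical clustering. Suppose a partition is chosen to maximize the between-group sum of squares, either for a fixed number of groups or after subtracting a penalty that depends on that number. Consider the event that a given partition is optimal, and let $\cV$ consist of its homogeneous groups with at least two members. The score of this partition is a function of $Y$. The score of each competitor is convex in $e$, and permuting residuals only permutes the competitors. Homogeneity tests based on $Q^*$ are therefore conditionally valid after exact $k$-means.
\item[(b)] There is no conflict with the failures reported by \citet{gao2024}. The naive test there treats the two selected clusters as fixed, whereas $G_m$ accounts for the search over the splits of $V$. What needs no correction is the selection of $V$ itself.
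\end{enumerate}

\section{Directional control with the gap procedure of \citet{tukey1949}}\label{sec:gap}

Now let $d=1$. Algorithm~\ref{alg:gap} is the gap step of Tukey's method, with a direction attached to each split. It is single-linkage clustering, cut at the threshold for one pre-specified two-sided comparison. The threshold does not depend on $n$.

\begin{algorithm}[h]
\caption{The gap procedure at level $\alpha\in(0,1)$}\label{alg:gap}
\KwData{$X_1,\dots,X_n\in\bR$ and $\hat\sigma$}
\KwIn{$z\equiv\Phib^{-1}(\alpha/2)$}
Order the observations, and cut at every gap between neighbours that exceeds $c\equiv\sqrt2\,\hat\sigma z$\;
Let $A_0,A_1,\dots,A_R$ be the resulting groups, from the lowest to the highest\;
\KwOut{the $R$ declarations $\bar\mu_{A_r}>\bar\mu_{A_{r-1}}$, $r=1,\dots,R$}
\end{algorithm}

The error rate is
\[
\FDRdir=\E\left[\frac{|\{1\le r\le R:\ \bar\mu_{A_r}\le\bar\mu_{A_{r-1}}\}|}{R\vee1}\right],
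\]
which counts both type I errors and errors of direction. For integers $a,b\ge1$ and $m\ge3$, define
\begin{equation}\label{eq:weights}
\alpha_{a,b}\equiv2\Phib\Big(z\sqrt{\tfrac{2ab}{a+b}}\Big),\qquad
s_m(\alpha)\equiv\sum_{a=1}^{m-1}\frac{\alpha_{a,m-a}}{1-\alpha_{a,m-a}},\qquad
h_n(\alpha)\equiv\alpha\vee\max_{3\le m\le n}s_m(\alpha),
\end{equation}
with $h_2(\alpha)\equiv\alpha$.

\begin{theorem}[$\FDRdir$ control of the gap procedure]\label{thm:gap}
Suppose Assumption~\ref{as:normal} holds with $d=1$ and $\sigma$ known. For all $n\ge2$ and all $\mu_1,\dots,\mu_n$, Algorithm~\ref{alg:gap} has $\FDRdir\le h_n(\alpha)$. In particular,
\[
\FDRdir\le\alpha\qquad\text{whenever }\alpha\le0.05 .
\]
If $\sigma$ is estimated as in Assumption~\ref{as:var}, then $\FDRdir\le\E\big[1\wedge h_n\big(2\Phib(zS)\big)\big]$.
\end{theorem}

The proof is in Appendix~\ref{app:gap}. The bound $\alpha$ is attained by two equal means. It is also nearly attained for large $n$: with $n/2$ widely separated pairs, the $\FDRdir$ approaches $\alpha/(1+\alpha)$.

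Some restriction on $\alpha$ is necessary. For three equal means, the probability of making no split is $O(c^2)$ as $c\to0$, while $1-\alpha$ is of order $c$. The $\FDRdir$ therefore exceeds $\alpha$ when $\alpha$ is close to one.

\section{Discussion}\label{sec:discussion}

With known variance, two long-standing methods for grouping means are FDR procedures, although they adjust for neither multiplicity nor selection. This reconciles their large familywise error rates with a finite-sample guarantee. When familywise control is wanted, Theorem~\ref{thm:fwer} provides it through a change of levels alone, with known or estimated variance.

Our results have definite limits.
\begin{enumerate}
\item[(a)] The implementation in \citet{scott1974} uses a chi-squared approximation to the null distribution, and a variance estimate that includes the sum of squares of the set being tested. We use exact critical values and an independent variance estimate, and we make no claim about those two features.
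\item[(b)] With an estimated variance, our FDR bounds can be computed and used for calibration, but they are in general larger than their known-variance counterparts.
\item[(c)] Theorems~\ref{thm:fdr} and~\ref{thm:fwer} require each split to maximize \eqref{eq:Q} exactly. They do not cover local search, or the agglomerative trees and estimated covariance matrices of \citet{kimes2017}.
\item[(d)] The declarations in Theorem~\ref{thm:gap} concern group averages. They do not assert that every mean in one group exceeds every mean in the other.
\end{enumerate}

A natural next question is whether Algorithm~\ref{alg:sk} also controls the $\FDRdir$. For a set that is not homogeneous, the selection region is no longer centered at the mean of the residuals, so the proof of Theorem~\ref{thm:select} does not extend directly.

\appendix

\section{Additional content for Section~\ref{sec:sk}}

\subsection{Proof of Theorem~\ref{thm:select}}\label{app:select}

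We use the following result of \citet{nakamura2025}, who prove it more generally for convex sets with a common barycenter.

\begin{lemma}\label{lem:gci}
Let $\gamma$ be the standard Gaussian measure on a finite-dimensional Euclidean space. If $C$ and $K$ are closed convex sets with $\int_Cx\,d\gamma(x)=\int_Kx\,d\gamma(x)=0$, then $\gamma(C\cap K)\ge\gamma(C)\gamma(K)$.
\end{lemma}

From here on, $\gamma$ is the standard Gaussian measure on $\cE$, with the inner product inherited from the coordinates.

\begin{lemma}\label{lem:inv}
If $C,K\subseteq\cE$ are closed, convex and invariant, then $\gamma(C\cap K)\ge\gamma(C)\gamma(K)$.
\end{lemma}

\begin{proof}
A permutation of the residuals within the sets of $\cV$ is an orthogonal map of $\cE$ that preserves $C$. It therefore fixes the vector $v\equiv\int_Cx\,d\gamma(x)\in\cE$. So $v_i$ is constant over $i\in V$ for each $V\in\cV$. Since $\sum_{i\in V}v_i=0$, we get $v=0$. The same holds for $K$, and Lemma~\ref{lem:gci} applies.
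\end{proof}

\begin{proof}[A direct proof of Lemma~\ref{lem:inv} when $d=1$]
We use Gaussian interpolation, as in \citet{pitt1977}. Let $(P_t)_{t\ge0}$ be the Ornstein--Uhlenbeck semigroup on $\cE$, and put $f_t\equiv P_t\one_C$ and $g_t\equiv P_t\one_K$. Then
\begin{equation}\label{eq:ou}
\gamma(C\cap K)-\gamma(C)\gamma(K)=2\int_0^\infty\!\!\int_{\cE}\langle\nabla f_t,\nabla g_t\rangle\,d\gamma\,dt .
\end{equation}
For $t>0$, the functions $f_t$ and $g_t$ are smooth and permutation invariant, and they are log-concave by \citet{prekopa1973}.

Fix $x\in\cE$ and let $u\equiv\nabla f_t(x)$ and $v\equiv\nabla g_t(x)$, both in $\cE$. Take $i\ne j$ in the same $V\in\cV$. Along the line through $x$ on which only $x_i-x_j$ varies, both functions are even and log-concave in $x_i-x_j$. They are thus nonincreasing in $|x_i-x_j|$, which gives $(u_i-u_j)(v_i-v_j)\ge0$. Since $u$ and $v$ sum to zero over each $V$,
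\[
\langle u,v\rangle=\sum_{V\in\cV}\frac1{|V|}\sum_{\substack{i,j\in V\\ i<j}}(u_i-u_j)(v_i-v_j)\ge0 .
\]
Hence \eqref{eq:ou} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Each $V\in\cV$ is homogeneous, so $e/\sigma$ has distribution $\gamma$ and is independent of $Y$. The statistic $Q^*(V)$ depends only on $(e_i)_{i\in V}$. It is a maximum of convex functions of these residuals, and it does not change when they are permuted. Thus
\[
K\equiv\{e\in\cE:\ Q^*(V)\le\sigma^2\tau_V\text{ for all }V\in\cV\}
\]
is closed, convex and invariant. The residuals of different sets are independent, so $P(e\in K)=\prod_{V\in\cV}G_{|V|}(\tau_V)$. Condition on $Y=y$ and apply Lemma~\ref{lem:inv} to $C(y)/\sigma$ and $K/\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fdr}}\label{app:fdr}

We first check that the selection events of Algorithm~\ref{alg:sk} have the form required by Theorem~\ref{thm:select}. For disjoint nonempty $A,B\subseteq[n]$, let
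\[
H(A,B)\equiv\{Q(A,B)=Q^*(A\cup B)\}
\]
be the event that $\{A,B\}$ is the best split of $A\cup B$. Say that $\{A,B\}$ \emph{respects} $\cV$ if every $V\in\cV$ is contained in $A$, contained in $B$, or disjoint from $A\cup B$.

\begin{lemma}\label{lem:convex}
If $\{A,B\}$ respects $\cV$, then $Q(A,B)$ is a function of $Y$. Moreover, any intersection of events $H(A,B)$ over splits that respect $\cV$ has the form $\{e\in C(Y)\}$, with $C(y)$ closed, convex and invariant for every $y$.
\end{lemma}

\begin{proof}
The residuals sum to zero over each $V\in\cV$, so $\bar X_A$ and $\bar X_B$ are functions of $Y$. This proves the first claim.

Put $U\equiv A\cup B$, so that $H(A,B)=\{Q^*(U)\le Q(A,B)\}$. For fixed $Y$, every observation is an affine function of $e$. Hence $Q^*(U)$ is a continuous convex function of $e$, while $Q(A,B)$ is constant. Permuting the residuals within $V\in\cV$ permutes the observations within $V$. Because $V$ is contained in $U$ or disjoint from it, this leaves $Q^*(U)$ unchanged. So $H(A,B)$ has the stated form, and that form is preserved by intersections.
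\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
Condition on $S=s$ throughout. By Assumption~\ref{as:var}, this does not change the distribution of the observations. Put $\tau_m\equiv s^2t_m$ and $a\equiv a(s)$.

Call $\cU=(U_0,\dots,U_k)$ a \emph{chain} if
\[
[n]=U_0\supsetneq U_1\supsetneq\dots\supsetneq U_k=V,
\]
where $k\ge0$ and $V$ is homogeneous with $|V|\ge2$. The collection of chains is finite and nonrandom. Fix one, let $(e,Y)$ be the decomposition for $\cV=\{V\}$, and write $W_l\equiv U_{l-1}\setminus U_l$. Define
\[
H_\cU\equiv\bigcap_{l=1}^kH(U_l,W_l),\qquad
J_\cU\equiv\bigcap_{l=1}^k\big\{Q(U_l,W_l)>\sigma^2\tau_{|U_{l-1}|}\big\},\qquad
D_V\equiv\big\{Q^*(V)>\sigma^2\tau_{|V|}\big\}.
\]
Up to a null set, $H_\cU\cap J_\cU$ is the event that the algorithm reaches $V$ through $\cU$. Let $R_\cU$ be $k$ plus the total number of splits made when the algorithm is started from each of $W_1,\dots,W_k$.

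Each split $\{U_l,W_l\}$ respects $\{V\}$, and each $W_l$ is disjoint from $V$. By Lemma~\ref{lem:convex}, $J_\cU$ and $R_\cU$ are determined by $Y$, and Theorem~\ref{thm:select} applies to $H_\cU$. It gives $P(H_\cU\cap D_V^c\mid Y)\ge(1-a)P(H_\cU\mid Y)$, and therefore
\begin{equation}\label{eq:odds}
P(H_\cU\cap D_V\mid Y)\le\frac{a}{1-a}\,P(H_\cU\cap D_V^c\mid Y).
\end{equation}

On $H_\cU\cap J_\cU\cap D_V$, the set $V$ is falsely split and $R\ge R_\cU+1$. On $H_\cU\cap J_\cU\cap D_V^c$, the set $V$ is a final group and $R=R_\cU$. Almost surely, every homogeneous set of size at least two that the algorithm reaches is reached through exactly one chain. Using \eqref{eq:odds},
\begin{align*}
\E\left[\frac{R_0}{R\vee1}\right]
&\le\sum_\cU\E\left[\frac{\one(H_\cU\cap J_\cU\cap D_V)}{R_\cU+1}\right]\\
&\le\frac{a}{1-a}\sum_\cU\E\left[\frac{\one(H_\cU\cap J_\cU\cap D_V^c)}{R_\cU+1}\right]
=\frac{a}{1-a}\,\E\left[\frac{L}{R+1}\right].
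\end{align*}
There are $R+1$ final groups, so $L\le R+1$. If $\sigma$ is known and all levels equal $\alpha$, then $a=\alpha$ and we have \eqref{eq:fdr}. In general, the conditional FDR is at most $1\wedge\{a/(1-a)\}$, and averaging over $S$ gives \eqref{eq:fdrS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fwer}}\label{app:fwer}

Starting from $[n]$, apply best splits without any testing, and stop each branch at its first homogeneous set. Singletons are homogeneous, so this produces a finite binary tree $\mathcal T$ whose leaves partition $[n]$. The tree is a function of $X_1,\dots,X_n$ and the true means, and it is independent of $S$.

Every homogeneous set reached by Algorithm~\ref{alg:sk} is a leaf of $\mathcal T$ or a descendant of one, and a descendant is reached only after that leaf has been split. Hence no false split occurs on the event
\[
N\equiv\big\{Q^*(V)\le\hat\sigma^2t_{|V|}\text{ for every leaf $V$ of $\mathcal T$ with }|V|\ge2\big\}.
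\]

Fix a possible value $T$ of $\mathcal T$, and let $\cV$ be its family of leaves with at least two members. Up to a null set, $\{\mathcal T=T\}$ is the intersection of the events $H(A,B)$ over the splits $\{A,B\}$ of $T$. All these splits respect $\cV$. By Lemma~\ref{lem:convex} and Theorem~\ref{thm:select},
\[
P(\mathcal T=T,\ N\mid S)\ge P(\mathcal T=T)\prod_{V\in\cV}G_{|V|}(S^2t_{|V|}).
\]
The factors in the product are nonnegative and nondecreasing in $S$. Chebyshev's association inequality and \eqref{eq:crit} give
\[
\E\Big[\prod_{V\in\cV}G_{|V|}(S^2t_{|V|})\Big]\ge\prod_{V\in\cV}(1-q)^{|V|/n}\ge1-q,
\]
because the sets in $\cV$ are disjoint. Summing over $T$ yields $P(N)\ge1-q$.

When all the means are equal, a false split occurs exactly when the first test rejects, which has probability $\alpha_n=q$. \qed

\section{Additional content for Section~\ref{sec:gap}}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

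Until the last paragraph, $\sigma$ is known and $c=\sqrt2\,\sigma z$. We need three lemmas.

The first says that a two-sided $p$-value remains valid given that the observed sign is wrong. It is the Gaussian case of \citet[Lemma A.2]{leung2024}; see also \citet{heller2024}.

\begin{lemma}\label{lem:mlr}
If $Z\sim N(\theta,1)$ with $\theta\le0$, then $P(Z>x\mid Z>0)\le2\Phib(x)$ for every $x>0$.
\end{lemma}

\begin{proof}
On $(0,\infty)$, the density ratio of $N(\theta,1)$ to $N(0,1)$ is nonincreasing. So the conditional distribution of $Z$ given $Z>0$ is stochastically largest at $\theta=0$.
\end{proof}

Fix disjoint nonempty sets $A,B\subseteq[n]$ of sizes $a$ and $b$, and put $g\equiv\min_{i\in A}X_i-\max_{i\in B}X_i$. Let $F_{A,B}$ be the event that
\begin{enumerate}
\item[(F1)] $g>0$;
\item[(F2)] all gaps between neighbouring observations within $A$, and within $B$, are at most $c$;
\item[(F3)] every $j\notin A\cup B$ has $X_j>\max_{i\in A}X_i+c$ or $X_j<\min_{i\in B}X_i-c$.
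\end{enumerate}
On $F_{A,B}$, let $R'$ be the number of gaps in the ordered sample that exceed $c$, not counting the gap between $B$ and $A$. The procedure declares $\bar\mu_A>\bar\mu_B$ exactly when $F_{A,B}$ occurs and $g>c$, and then $R=R'+1$. If $F_{A,B}$ occurs and $g\le c$, then $A\cup B$ is one of the reported groups and $R=R'$. Conditioning on the rest of the data in order to test a single gap is the approach of \citet{hung2019} to rank verification. Here we move whole groups, so that $R'$ stays fixed.

\begin{lemma}\label{lem:onegap}
If $\bar\mu_A\le\bar\mu_B$, then
\[
\E\left[\frac{\one(F_{A,B},\,g>c)}{R'+1}\right]\le\alpha_{a,b}\,\E\left[\frac{\one(F_{A,B})}{R'+1}\right].
\]
\end{lemma}

\begin{proof}
Write $X\equiv(X_1,\dots,X_n)$ and $\Delta\equiv\bar X_A-\bar X_B$. Let $u\in\bR^n$ have entries $b/(a+b)$ on $A$, $-a/(a+b)$ on $B$, and $0$ elsewhere. Then $\Delta$ is independent of $W\equiv X-\Delta u$. Given $W$, increasing $\Delta$ moves the observations in $A$ up together and those in $B$ down together, and it leaves all others fixed.

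We have $g=\Delta-o$, where
\[
o\equiv\Big(\bar X_A-\min_{i\in A}X_i\Big)+\Big(\max_{i\in B}X_i-\bar X_B\Big)\ge0
\]
is a function of $W$. So, given $W$, the gap $g$ is normal with mean $\bar\mu_A-\bar\mu_B-o\le0$ and variance $\sigma^2(a+b)/(ab)$. Lemma~\ref{lem:mlr} gives
\begin{equation}\label{eq:tail}
P(g>c\mid g>0,\,W)\le\alpha_{a,b}.
\end{equation}

Condition (F2) depends only on $W$. As $g$ decreases, $\max_{i\in A}X_i$ decreases and $\min_{i\in B}X_i$ increases, so each strict inequality in (F3) that holds continues to hold. Given $W$, the event $F_{A,B}$ therefore has the form $\{0<g<g^*\}$ for some $g^*\in[0,\infty]$. On this interval every outside observation stays on the same side of $A\cup B$, at a distance greater than $c$. Hence $R'$ is constant there.

Conditioning further on $g<g^*$ can only lower the probability in \eqref{eq:tail}. Thus
\[
P(c<g<g^*\mid W)\le\alpha_{a,b}\,P(0<g<g^*\mid W).
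\]
Divide by $R'+1$ and take expectations.
\end{proof}

\begin{lemma}\label{lem:numbers}
If $\alpha\le0.05$, then $s_m(\alpha)\le\alpha$ for every $m\ge3$.
\end{lemma}

\begin{proof}
The normal hazard rate is increasing, so $\Phib(\kappa z)/\Phib(z)$ is nonincreasing in $z>0$ for each $\kappa\ge1$. Since $2ab/(a+b)\ge1$, both $\alpha_{a,b}/\alpha$ and $\alpha_{a,b}$ are nondecreasing in $\alpha$, and hence so is $s_m(\alpha)/\alpha$. It suffices to treat $\alpha=0.05$, for which $z=1.95996\ldots$ and
\[
2\Phib\big(z\sqrt{4/3}\big)<0.0237,\quad
2\Phib\big(z\sqrt{3/2}\big)<0.0164,\quad
2\Phib\big(z\sqrt2\big)<0.0056,\quad
e^{-z^2/2}<0.147 .
\]
In particular, $1-\alpha_{a,b}>0.9763$ whenever $a+b\ge3$, and $s_3<2(0.0237)/0.9763<0.0486$.

Let $m\ge4$. The two terms with $a\wedge(m-a)=1$ have $\alpha_{a,m-a}<0.0164$. For each $j\ge2$, at most two terms have $a\wedge(m-a)=j$, and these satisfy $2a(m-a)/m\ge j$. Because $e^{x^2/2}\Phib(x)$ is decreasing, they obey
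\[
\alpha_{a,m-a}\le2\Phib\big(z\sqrt j\big)\le0.0056\,(0.147)^{j-2}.
\]
Therefore $s_m<2\,(0.0164+0.0056/0.853)/0.9763<0.0471$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have
\begin{equation}\label{eq:sum}
\FDRdir=\sum_{(A,B):\ \bar\mu_A\le\bar\mu_B}\E\left[\frac{\one(F_{A,B},\,g>c)}{R'+1}\right].
\end{equation}
If $a+b\ge3$, rearranging Lemma~\ref{lem:onegap} bounds the $(A,B)$ term by
\begin{equation}\label{eq:big}
\frac{\alpha_{a,b}}{1-\alpha_{a,b}}\,\E\left[\frac{\one(F_{A,B},\,g\le c)}{R+1}\right].
\end{equation}
If $a=b=1$, then $\alpha_{a,b}=\alpha$, and the lemma bounds the term by
\begin{equation}\label{eq:small}
\alpha\,\E\left[\frac{\one(F_{A,B},\,g\le c)}{R+1}+\frac{\one(F_{A,B},\,g>c)}{R\vee1}\right].
\end{equation}
These bounds are nonnegative, so we may extend the sum in \eqref{eq:sum} to all pairs $(A,B)$.

For a given sample without ties, the pairs for which $F_{A,B}$ occurs with $g\le c$ are exactly the divisions of a reported group into an upper part and a lower part. A group of size $m$ has one such division for each $a=1,\dots,m-1$. Set $s_1\equiv0$ and $s_2\equiv\alpha$, write $s_m\equiv s_m(\alpha)$ for $m\ge3$, and let $M$ be the number of indices $r$ for which $A_{r-1}$ and $A_r$ are both singletons. Summing \eqref{eq:big} and \eqref{eq:small} gives
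\begin{equation}\label{eq:final}
\FDRdir\le\E\left[\frac1{R+1}\sum_{r=0}^Rs_{|A_r|}+\frac{\alpha M}{R\vee1}\right].
\end{equation}

Write $h\equiv h_n(\alpha)$, so that $\alpha\le h$ and $s_m\le h$ for all $m\le n$. If $M=0$, the quantity inside the expectation in \eqref{eq:final} is at most $h$. If $M\ge1$, at least $M+1$ of the $R+1$ groups are singletons, and these contribute nothing to the sum. The quantity is then at most
\[
h\left(\frac{R-M}{R+1}+\frac MR\right)\le h .
\]
This proves $\FDRdir\le h_n(\alpha)$. By Lemma~\ref{lem:numbers}, $h_n(\alpha)=\alpha$ when $\alpha\le0.05$.

Finally, suppose $\sigma$ is estimated. Given $S$, Algorithm~\ref{alg:gap} is the known-variance procedure at level $2\Phib(zS)$. Apply the bound just proved, together with the trivial bound of one, and average over $S$.
\end{proof}

\end{document}
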